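\documentclass{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}

\title{A short proof of the saturation theorem for submonoids of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A submonoid of a f.g.\@ nilpotent group is a finite index subgroup as soon as its image in the Abelianization is one. We give a short proof of this theorem of Shafrir and of Bodart, Ciobanu and Metcalfe. The proof reduces the problem to inverting a single central element, which serves as a common denominator for the inverses of all the generators.
\end{abstract}

\section{Introduction}
When do the products of finitely many unitriangular integer matrices form a group? This question underlies the Identity Problem, which asks whether some nonempty product of given group elements is trivial. In a nilpotent group it reduces to linear programming, by means of a saturation theorem. In this note we simplify the proof of that theorem.

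\subsection{A saturation theorem}
Let $M$ be any submonoid of a f.g.\@ nilpotent group $G$. The theorem says that $M$ is a finite index subgroup whenever $MG'$ is, and that $M=G$ whenever $MG'=G$ \cite[Theorem 2 and Corollary 1]{Sha24}.

The idea of our proof is to clear denominators. Induction on the class provides one central element $w\in M$ such that each element of length $L$ in $\langle M\rangle$ lands in $M$ after multiplication by $w^L$. We apply this to the powers of the denominator itself. Some $w^{-N}$ has length less than $N$, so $w^{-1}\in M$, and hence $M=\langle M\rangle$.

\subsection{Related results}
Dong \cite{Don24} solved the Identity Problem in nilpotent groups of class at most 10. The saturation theorem, which removes the bound on the class, was proved independently by Shafrir \cite{Sha24} and by Bodart, Ciobanu and Metcalfe \cite[Section 4.2]{BCM24}. Abels and Vinberg \cite{AV20} had earlier proved a related result for closed subsemigroups of nilpotent Lie groups.

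Both proofs of the saturation theorem factor out the last nontrivial term $Z$ of the lower central series, and then produce elements of the monoid in every direction of $Z$. Shafrir does this by a second induction, one cyclic subgroup at a time. He separates finite from infinite order, constructs both a positive and a negative power of the generator, and uses the structure of submonoids of $\mathbb{Z}$. Bodart, Ciobanu and Metcalfe test $M\cap Z$ against all homomorphisms $Z\to\mathbb{R}$, and use convex separation and Carath\'eodory's theorem. In both proofs a further step carries invertibility from the central part to all of $M$. For the case $MG'=G$, Shafrir also needs the classical theorem for subgroups, which is proved separately.

From these works we keep the induction on the class, and the idea of using $[x^n,y^n]=[x,y]^{n^2}$ to overcome a linear error. Characterizing groups by a product in which every generator occurs is also standard; see \cite{Don24}. Our contribution is Proposition~\ref{prop:denominator}, which makes the analysis of the monoid $M\cap Z$ unnecessary. There is no second induction, no convexity, and no distinction by sign or torsion. The theorem for subgroups is not used, and follows as a special case.

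\section{Notations}
We write $[x,y]=x^{-1}y^{-1}xy$, and $Z(G)$ for the center of $G$. Set $\gamma_1(G)=G$, $\gamma_{i+1}(G)=[G,\gamma_i(G)]$ and $G'=\gamma_2(G)$. The class of a nilpotent group is the least $c$ with $\gamma_{c+1}(G)=\{1\}$. A set $A\subseteq G$ generates the submonoid $A^*$ and the subgroup $\langle A\rangle$. For $g\in\langle A\rangle$, the length $|g|_A=|g^{-1}|_A$ is the least number of factors from $A\cup A^{-1}$ with product $g$.

We quote one textbook fact about nilpotent groups: every subgroup of a f.g.\@ nilpotent group is finitely generated \cite[Section 5.2]{Rob96}.

\section{A saturation theorem for submonoids of nilpotent groups}
We begin with the usual rule for powers in a central commutator.

\begin{Proposition}\label{prop:powers}
If $z=[x,y]\in Z(G)$, then $[x^ma,y^mb]=z^{m^2}$ for all $m\ge1$ and $a,b\in Z(G)$.
\end{Proposition}
\begin{proof}
The central factors $a,b$ cancel in the commutator. Iterating $y^{-1}xy=xz$ gives $y^{-m}xy^m=xz^m$, and taking $m$-th powers gives $y^{-m}x^my^m=x^mz^{m^2}$.
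\end{proof}

The next statement is the common denominator argument. It holds in any group.

\begin{Proposition}\label{prop:denominator}
Let $a_1,\ldots,a_k$ be elements of a group whose product $w=a_1\cdots a_k$ is central, and let $A=\{a_1,\ldots,a_k\}$. If $|w^N|_A<N$ for some $N\ge1$, then $A^*=\langle A\rangle$.
\end{Proposition}
\begin{proof}
Being central, $w$ equals its conjugate $a_i\cdots a_ka_1\cdots a_{i-1}$, so $a_i^{-1}w\in A^*$ for each $i$. Thus $sw\in A^*$ for every $s\in A\cup A^{-1}$. Write $w^{-N}=s_1\cdots s_L$ with $s_j\in A\cup A^{-1}$ and $L<N$. Then
\[
w^{-1}=(s_1w)\cdots(s_Lw)\,w^{N-L-1}\in A^*,
\]
and so $a_i^{-1}=(a_i^{-1}w)w^{-1}\in A^*$ for each $i$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $M$ be a submonoid of a finitely generated nilpotent group $G$, such that $MG'$ is a subgroup of finite index in $G$. Then $M$ is a subgroup of finite index in $G$.
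\end{Theorem}
\begin{proof}
We argue by induction on the class $c$. If $c\le1$ then $M=MG'$. Let $c\ge2$ and $Z=\gamma_c(G)\subseteq Z(G)\cap G'$. The induction hypothesis in $G/Z$ shows that $MZ$ is a finite index subgroup of $G$. Fix $e\ge1$ with $g^e\in MZ$ for all $g\in G$.

By the definition of $Z$, each $z\in Z$ is a finite product $\prod_j[x_j,y_j]$ of central commutators. Choose $u_j\in M\cap x_j^eZ$ and $v_j\in M\cap y_j^eZ$. Proposition~\ref{prop:powers} with $m=en$ gives
\begin{equation}\label{eq:powers}
z^{e^2n^2}=\prod_j\,[u_j^n,v_j^n]\qquad\text{for all }n\ge1.
\end{equation}

\emph{$M$ is a group.} The group $\langle M\rangle$ is finitely generated, so it is generated by some $a_1,\ldots,a_{k-1}\in M$. As $MZ$ is a group, there is $a_k\in M$ with $w=a_1\cdots a_k\in Z$. Let $A=\{a_1,\ldots,a_k\}$. Taking $z=w$ in \eqref{eq:powers} gives $|w^{e^2n^2}|_A\le Cn$, where $C=2\sum_j(|u_j|_A+|v_j|_A)$. For $n>C$ this bound is less than $e^2n^2$, so Proposition~\ref{prop:denominator} gives $\langle M\rangle=A^*\subseteq M$.

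\emph{$M$ has finite index.} Since $M$ is a group, \eqref{eq:powers} with $n=1$ gives $z^{e^2}\in M$ for all $z\in Z$. So the f.g.\@ Abelian group $Z/(M\cap Z)$ has finite exponent, and is finite. Hence $[G:M]=[G:MZ]\,[Z:M\cap Z]<\infty$.
\end{proof}

\begin{Corollary}\label{cor:onto}
A submonoid $M$ of a finitely generated nilpotent group $G$ with $MG'=G$ is equal to $G$.
\end{Corollary}
\begin{proof}
The same induction now gives $MZ=G$, so we may take $e=1$ above. The last step then gives $Z\subseteq M$, and $M=MZ=G$.
\end{proof}

\section{The Identity Problem for nilpotent groups}
The algorithm of \cite[Section 4]{Sha24} depends on saturation only through the following consequence, so it applies without change.

\begin{Corollary}
Let $A=\{a_1,\ldots,a_k\}$ generate a nilpotent group $H$. If $a_1^{n_1}\cdots a_k^{n_k}\in H'$ for some positive integers $n_i$, then $A^*=H$.
\end{Corollary}
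\begin{proof}
In $H/H'$, the relation expresses each $a_i^{-1}$ as a product of elements of $A$. Thus $A^*H'=H$, and Corollary~\ref{cor:onto} applies.
\end{proof}

Clearing denominators also produces explicit trivial products. For example, let $x,y$ be the standard generators of $UT_3(\mathbb{Z})$, and let $A=\{x,y,t\}$ with $t=(xy)^{-1}[x,y]$. The common denominator is $w=xyt=[x,y]$, and its cyclic rotations give $x^{-1}w=yt$ and $y^{-1}w=tx$. Multiplying each of the four inverse letters in $w^{-4}=y^{-2}x^{-2}y^2x^2$ by $w$, we obtain
\[
1=(tx)^2(yt)^2y^2x^2.
\]

\end{document}
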